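\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\covol}{covol}

\title{A sharp covariance inequality for lattices\\ and an averaged Belfiore--Sol\'e conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Belfiore and Sol\'e conjectured that the ratio of the theta series of a
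unimodular lattice to that of $\Z^n$ is smallest at the symmetry point.
The derivative of this ratio compares the traces of the covariance matrices of
the two discrete Gaussian laws. We prove a sharp integral inequality between the
matrices themselves. It holds for every lattice in every dimension, and equality
characterizes $\Z^n$. For unimodular lattices it says that the comparison
behind the conjecture holds on average over the scale, in every direction of
space, and strictly outside the span of the vectors of norm one. We also deduce
that each eigenvalue of the normalized covariance of any lattice passes from
near $1$ to near $0$ in a range of scales that does not depend on the dimension.
The proof turns the theta addition formula in genus two into a conservation law
on the cone of reduced binary forms. The pointwise conjecture is not settled.
\end{abstract}

\noindent
{\bf Math Sc. Classification (2020):} 11H06, 11F27, 11F46, 60E15, 94B75

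\section{Introduction}

Let $L$ be a lattice of rank $n$ in $\R^n$. For $t>0$ put
\[
\Theta_L(t)=\sum_{x\in L}e^{-\pi t|x|^2},\qquad
\theta(t)=\Theta_{\Z}(t),\qquad R_L(t)=\frac{\Theta_L(t)}{\theta(t)^n}.
\]
When $L$ is unimodular, that is $L=L^*$, Poisson summation gives
$R_L(1/t)=R_L(t)$. The reciprocal $1/R_L$ is the secrecy function of $L$, a
figure of merit for lattice codes on the Gaussian wiretap channel \cite{OSB}.
Belfiore and Sol\'e \cite{BS} conjectured that
\begin{equation}\label{eq:BS}
R_L(t)\ge R_L(1)\qquad(t>0)
\end{equation}
for every unimodular $L$.

The conjecture has been verified for particular families. Ernvall-Hyt\"onen
\cite{EH} treated the known extremal even unimodular lattices, Lin and Oggier
\cite{LO} treated lattices of small rank, and Pinchak and Sethuraman \cite{PS}
obtained infinite families from direct sums. Bollauf and Lin \cite{BL} singled
out the stronger property that $R_L$ increases on $(1,\infty)$, which they call
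being U-shaped. It implies both \eqref{eq:BS} and the bound $R_L\le1$, the
unimodular case of a question of Regev and Stephens-Davidowitz \cite{RSD24}.
Kominers proved $R_L\le 1$ in rank at most $32$ \cite{K1} and for
Construction~A from binary self-dual codes \cite{K2}. These arguments use the
expansion of $R_L$ as a polynomial in a modular function, or an underlying code.

The U-shape is a statement about covariance. Define
\[
P_L(t)=\frac{2\pi t}{\Theta_L(t)}\sum_{x\in L}xx^Te^{-\pi t|x|^2},\qquad
p(t)=P_\Z(t).
\]
The matrix $P_L(t)$ is the covariance of the discrete Gaussian law on $L$,
divided by that of the continuous Gaussian law of the same width. Its
eigenvalues lie in $(0,1)$, and
\begin{equation}\label{eq:logder}
2t\,\frac{R_L'(t)}{R_L(t)}=\tr\bigl(p(t)I-P_L(t)\bigr).
\end{equation}
One therefore wants $p(t)I-P_L(t)$ to have nonnegative trace for $t>1$.
We study this matrix without taking the trace, and obtain the following results.
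The symbol $\succeq$ denotes the Loewner order.
\begin{itemize}
\item Every lattice, integral or not and of any covolume, satisfies a family of
integral inequalities that compare $P_L$ with $pI$ (Theorem~\ref{thm:main}).
Equality holds if and only if $L\cong\Z^n$.
\item Every unimodular lattice satisfies
\[
\int_1^\infty \frac{t-1}{t}\,\theta^2\,p(1-p)\,
\bigl(pI-P_L\bigr)\bigl((1-p)P_L+p(I-P_L)\bigr)^{-1}dt\succeq0 .
\]
The kernel of this matrix is the span of the vectors of norm one in $L$
(Theorem~\ref{thm:unimodular}). The factors that multiply $pI-P_L$ are positive
and commute with it, so this is an averaged and directional form of the U-shape.
\item There is an absolute constant $c>0$ such that
\[
P_L(\lambda t)^{-1}-I\succeq c\sqrt\lambda\,\bigl(P_L(t)^{-1}-I\bigr)
\]
for every lattice, every $t>0$ and every $\lambda\ge1$
(Theorem~\ref{thm:threshold}).
\end{itemize}
These results fall short of \eqref{eq:BS}. An average over $t$ does not exclude
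a short interval on which $R_L$ decreases. On the other hand they need no
hypothesis on the rank, the minimum or the construction of the lattice. We know
of no earlier comparison of $P_L$ with $pI$ that is valid for all unimodular
lattices and is an equality for $\Z^n$.

The closest earlier work is that of Regev and Stephens-Davidowitz \cite{RSD17}.
They applied the substitution $(x,x')\mapsto(x+x',x-x')$, which underlies
Riemann's addition formula, to show that the fourth cumulant of a discrete
Gaussian is nonnegative. We use this positivity on $L\oplus L$, with a variable
binary quadratic form. The new step is to test it against the second moments of
the theta series of $\Z^2$. The result is an exact divergence, which can be
integrated over a fundamental domain of $GL_2(\Z)$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:genus2} proves a
differential inequality in genus two, and Section~\ref{sec:main} integrates it.
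Section~\ref{sec:unimodular} specializes to unimodular lattices,
Section~\ref{sec:threshold} proves the threshold theorem, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $\Lambda\subset\R^N$ be a lattice of full rank and let $A$ be a positive
definite $N\times N$ matrix. Write $A[x]=x^TAx$. Let $\xi$ be the random vector
in $\Lambda$ whose law is proportional to $e^{-\pi A[x]}$, and put
\[
S_\Lambda(A)=2\pi\,\E[\xi\xi^T],\qquad \Psi_\Lambda(A)=S_\Lambda(A)^{-1}-A .
\]
Differentiating the logarithm of the Poisson summation formula with respect to
$A$ gives
\[
S_\Lambda(A)+A^{-1}S_{\Lambda^*}(A^{-1})A^{-1}=A^{-1}.
\]
Hence $\Psi_\Lambda(A)$ is positive definite. The same identity reads
$S_{\Lambda^*}(A^{-1})=A\,S_\Lambda(A)\Psi_\Lambda(A)$, and inversion yields
\begin{equation}\label{eq:dual}
\Psi_{\Lambda^*}(A^{-1})=\Psi_\Lambda(A)^{-1}.
\end{equation}

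We regard the fourth cumulant of $\xi$ as a linear functional $\kappa$ on
quartic forms. Its value on a product $\ell_1\ell_2\ell_3\ell_4$ of linear forms
is the joint cumulant of the four variables $\ell_i(\xi)$. The next lemma is
due in substance to Regev and Stephens-Davidowitz \cite{RSD17}. We include the
proof because the equality case will be needed.

\begin{lem}\label{lem:kappa}
Let $\xi'$ be an independent copy of $\xi$ and put $U=\xi+\xi'$. For every
quadratic form $B$,
\[
\kappa(B^2)=\tfrac12\Var\bigl(\E[B(U)\mid U\bmod 2\Lambda]\bigr)\ge0 .
\]
\end{lem}

\begin{proof}
Put $U'=\xi-\xi'$. The pair $(U,U')$ ranges bijectively over the pairs of
lattice vectors that are congruent modulo $2\Lambda$, and
$A[\xi]+A[\xi']=(A[U]+A[U'])/2$. Given their common class, $U$ and $U'$ are
therefore independent and have the same law. So the variance in the statement
is $\E[B(U)B(U')]-(\E B(U))^2$. Identify $B$ with its symmetric matrix and put
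$C=\E[\xi\xi^T]$. We have $\E B(U)=2\E B(\xi)$ and
\[
B(U)B(U')=(B(\xi)+B(\xi'))^2-4(\xi^TB\xi')^2 .
\]
The variance is thus $2\bigl(\Var B(\xi)-2\tr(BCBC)\bigr)=2\kappa(B^2)$.
\end{proof}

The cumulant is the derivative of $\Psi_\Lambda$. Indeed, let $M$ be symmetric
and write $S=S_\Lambda(A)$. The derivative of $v^TSv'$ in the direction $M$ is
\[
-v^TSMSv'-2\pi^2\kappa\bigl(\langle v,x\rangle\langle v',x\rangle M[x]\bigr).
\]
With $\ell_y(x)=\langle S^{-1}y,x\rangle$, it follows that
\begin{equation}\label{eq:dPsi}
\frac{d}{d\tau}\Big|_{\tau=0}y^T\Psi_\Lambda(A+\tau M)y'
=2\pi^2\kappa\bigl(\ell_y\,\ell_{y'}\,M[x]\bigr).
\end{equation}

For positive definite matrices $H_1,H_2$, the parallel sum is
$H_1:H_2=(H_1^{-1}+H_2^{-1})^{-1}$. It satisfies \cite{AD}
\begin{equation}\label{eq:parallel}
(H_1:H_2)[v]=\min_{y+z=v}\bigl(H_1[y]+H_2[z]\bigr).
\end{equation}
In particular it is monotone in each argument, and $H_1:H_2\preceq H_2$.

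We now return to a lattice $L\subset\R^n$ and to scalar forms. Write
\[
\Psi_L(t)=\Psi_L(tI)=t\bigl(P_L(t)^{-1}-I\bigr),\qquad \psi(t)=\Psi_\Z(t).
\]

\begin{defi}
The \emph{comparison matrix} of $L$ is
\[
X_L(t)=\frac{\Psi_L(t)}{\psi(t)}=\frac{p(t)}{1-p(t)}\bigl(P_L(t)^{-1}-I\bigr).
\]
\end{defi}

Thus $X_{\Z^n}=I$, and $X_L(t)\succeq I$ if and only if $P_L(t)\preceq p(t)I$.
By \eqref{eq:dual},
\begin{equation}\label{eq:Xdual}
X_{L^*}(1/t)=X_L(t)^{-1}.
\end{equation}

Finally, put $\gamma(t)=\sum_{m\in\Z}m^2e^{-\pi tm^2}=\theta(t)p(t)/(2\pi t)$ and
\begin{equation}\label{eq:w}
w(t)=\frac{t-1}{t}\,\theta(t)^2p(t)(1-p(t))=4\pi^2(t-1)\gamma(t)^2\psi(t).
\end{equation}
We have $\theta(1/t)=\sqrt t\,\theta(t)$ and $p(1/t)=1-p(t)$, while
$p(t)\sim4\pi te^{-\pi t}$ as $t\to\infty$. Hence $w$ and $\gamma^2\psi$ decay
exponentially at both ends of $(0,\infty)$, and
\begin{equation}\label{eq:wodd}
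t^{-2}w(1/t)=-w(t),\qquad \int_0^\infty w(t)\,dt=0 .
\end{equation}

\section{A differential inequality in genus two}\label{sec:genus2}

Let
\[
Q=\begin{pmatrix}a&c\\c&b\end{pmatrix}
\]
be positive definite. We use $(a,b,c)$ as coordinates on the cone of such
matrices. Identify $\R^n\oplus\R^n$ with $\R^2\otimes\R^n$, and give
$L\oplus L$ the quadratic form
\[
(Q\otimes I)[x]=a|x_1|^2+2c\langle x_1,x_2\rangle+b|x_2|^2 .
\]
We abbreviate the corresponding $2n\times2n$ matrices to $S_L(Q)$ and
$\Psi_L(Q)$. Subscripts $11$, $12$, $22$ refer to their $n\times n$ blocks.
When $c=0$ the two components are independent, so $\Psi_L(Q)$ is block diagonal
with blocks $\Psi_L(a)$ and $\Psi_L(b)$. A change of variables shows that
\begin{equation}\label{eq:equiv}
\Psi_L(g^TQg)=(g\otimes I)^T\Psi_L(Q)(g\otimes I)\qquad(g\in GL_2(\Z)).
\end{equation}

\begin{defi}
Let $H$ be a smooth function of $Q$ whose values are positive definite
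matrices. For vectors $y,y'$ put
\[
\D_H(y,y')=y^T(\partial_bH)y+y'^T(\partial_aH)y'-y^T(\partial_cH)y' .
\]
We call $H$ \emph{admissible} if $\D_H(y,y')\ge0$ for all $Q$, $y$ and $y'$.
\end{defi}

\begin{prop}\label{prop:adm}
For every lattice $L$, the function $\Psi_L(Q)$ is admissible.
\end{prop}

\begin{proof}
The derivatives $\partial_a,\partial_b,\partial_c$ correspond in
\eqref{eq:dPsi} to the forms $|x_1|^2$, $|x_2|^2$ and
$2\langle x_1,x_2\rangle$. Therefore
\begin{equation}\label{eq:sos}
\D_{\Psi_L}(y,y')
=2\pi^2\kappa\bigl(|\ell_y\,x_2-\ell_{y'}\,x_1|^2\bigr)
=2\pi^2\sum_{j=1}^n\kappa\bigl((\ell_y\,x_{2j}-\ell_{y'}\,x_{1j})^2\bigr).
\end{equation}
Each term is nonnegative by Lemma~\ref{lem:kappa}.
\end{proof}

Admissibility is clearly preserved by positive scalar multiples, by direct sums,
and by compression to a fixed subspace. It is also preserved by parallel sums.
If $H=H_1:H_2$, then
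$\partial H=\sum_iHH_i^{-1}(\partial H_i)H_i^{-1}H$, and so
\begin{equation}\label{eq:Dpar}
\D_H(y,y')=\sum_{i=1}^2\D_{H_i}\bigl(H_i^{-1}Hy,\;H_i^{-1}Hy'\bigr).
\end{equation}

Genus one reappears at the boundary of the cone.

\begin{lem}\label{lem:limits}
Let $L$ be any lattice.
\begin{enumerate}
\item[(i)] If $a\to a_0>0$, $b\to\infty$ and $c$ stays bounded, then
$\Psi_L(Q)_{11}\to\Psi_L(a_0)$.
\item[(ii)] If $b>0$ and $r$ are fixed, $(a,c)=(\varepsilon,\varepsilon r)$ and
$\varepsilon\to0^+$, then $(\Psi_L(Q)^{-1})_{22}\to\Psi_L(b)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $S=S_L(Q)$, and let $(\xi_1,\xi_2)$ be the random pair. Eventually the
quadratic form is at least $(a_0|x_1|^2+b|x_2|^2)/2$. Dominated convergence
gives $S_{11}\to S_L(a_0I)$ and $\E[\xi_1\xi_1^T1_{\xi_2\ne0}]\to0$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
0\preceq S_{12}S_{22}^{-1}S_{21}\preceq2\pi\,\E[\xi_1\xi_1^T1_{\xi_2\ne0}]\longrightarrow0 .
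\end{equation}
Now use $(S^{-1})_{11}=(S_{11}-S_{12}S_{22}^{-1}S_{21})^{-1}$.

(ii) By \eqref{eq:dual}, $\Psi_L(Q)^{-1}=\Psi_{L^*}(Q^{-1})$. The $(1,1)$ entry
of $Q^{-1}$ tends to infinity, the $(2,2)$ entry tends to $1/b$, and the
off-diagonal entry is bounded. Part (i), applied to $L^*$ with the indices
exchanged, gives the limit $\Psi_{L^*}(1/b)=\Psi_L(b)^{-1}$.
\end{proof}

\section{The sharp inequality for arbitrary lattices}\label{sec:main}

\subsection{Statement}

\begin{thm}\label{thm:main}
Let $L\subset\R^n$ be any lattice of full rank, and let $s>0$. Then
\[
\mathcal I_s(L):=\int_0^\infty w(t)\,X_L(t)\bigl(X_L(t)+sI\bigr)^{-1}dt\succeq0,
\]
and $\mathcal I_s(L)=0$ if and only if $L\cong\Z^n$. More generally, the
inequality remains true when $X_L$ is replaced by $E^TX_LE$, where $E$ is any
$n\times m$ matrix with orthonormal columns.
\end{thm}

The weight $w$ is negative on $(0,1)$, positive on $(1,\infty)$, and has total
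mass zero. The theorem thus says that $\Psi_L$ grows, on average, at least as
fast as $\psi$.

For the rest of this section fix $s$, $E$ and a unit vector $u\in\R^m$. Put
\[
H_1=(I_2\otimes E)^T\Psi_L(Q)(I_2\otimes E),\qquad
H_2=s\,\Psi_\Z(Q)\otimes I_m,\qquad H=H_1:H_2 .
\]
By Section~\ref{sec:genus2}, $H$ is admissible. Its counterpart in genus one is
the scalar function
\begin{equation}\label{eq:h}
h(t)=\bigl(E^T\Psi_L(t)E:s\psi(t)I\bigr)[u]
=s\psi(t)\,u^TY(t)(Y(t)+sI)^{-1}u,
\end{equation}
where $Y=E^TX_LE$. Note that $0<h\le s\psi$. In view of \eqref{eq:w}, we must
prove that $\int_0^\infty(t-1)\gamma^2h\,dt\ge0$.

\subsection{A conservation law}

Define
\[
\Theta(Q)=\sum_{z\in\Z^2}e^{-\pi Q[z]},\qquad
\Gamma(Q)=\sum_{z\in\Z^2}zz^Te^{-\pi Q[z]},
\]
so that $S_\Z(Q)=2\pi\Gamma/\Theta$. Let $k$ and $k'$ be the first and second
columns of $\Gamma$. Let $\eta$ be the $2\times2$ matrix with entries
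$\eta_{ij}=(e_i\otimes u)^TH(e_j\otimes u)$, and set
\[
J=\Gamma\eta\Gamma,\qquad V=\adj J .
\]
We view the symmetric matrix $V$ as a vector field on the cone. In the
coordinates $(a,b,c)$ it is $(J_{22},J_{11},-J_{12})$.

\begin{lem}\label{lem:div}
One has
\[
\dv V=\D_H(k\otimes u,\,k'\otimes u)\ge0 .
\]
Moreover, $V$ is tangent to each of the planes $c=0$, $a=b$ and $2c=a$.
\end{lem}

\begin{proof}
We have $k=\sum_zz_1z\,e^{-\pi Q[z]}$ and $k'=\sum_zz_2z\,e^{-\pi Q[z]}$.
Termwise differentiation gives
\[
\partial_ck=2\partial_ak',\qquad \partial_ck'=2\partial_bk .
\]
Expand
\[
\dv V=\partial_a(k'^T\eta k')+\partial_b(k^T\eta k)-\partial_c(k^T\eta k').
\]
The terms in which $k$ or $k'$ is differentiated add up to
\[
(2\partial_ak'-\partial_ck)^T\eta k'+k^T\eta\,(2\partial_bk-\partial_ck')=0 .
\]
The terms in which $\eta$ is differentiated add up to
$\D_H(k\otimes u,k'\otimes u)$.

Let $g\in GL_2(\Z)$. When $Q$ is replaced by $g^TQg$, equation \eqref{eq:equiv}
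shows that $\eta$ becomes $g^T\eta g$, while $\Gamma$ becomes
$g^{-1}\Gamma g^{-T}$. Hence $J$ becomes $g^{-1}Jg^{-T}$, and
$V(g^TQg)=g^TV(Q)g$. The three planes are the fixed spaces of the linear maps
$Q\mapsto g^TQg$ for
\[
g=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&1\\0&-1\end{pmatrix}.
\]
At a point $Q$ of one of these planes, $V(Q)$ is fixed by the same map. It
therefore lies in that plane.
\end{proof}

\subsection{Integration over the reduced forms}

Let $\F=\{0\le2c\le a\le b,\ a>0\}$ be the cone of reduced binary forms.

\begin{prop}\label{prop:flux}
One has
\[
0\le\int_\F\dv V\;da\,db\,dc\le\frac12\int_0^\infty(t-1)\gamma(t)^2h(t)\,dt .
\]
\end{prop}

\begin{proof}
Apply the divergence theorem to the compact polytope
$\F\cap\{a\ge\varepsilon,\ b\le T\}$. By Lemma~\ref{lem:div}, three of its five
faces carry no flux. Thus
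\begin{equation}\label{eq:stokes}
\begin{aligned}
\int_{\F\cap\{a\ge\varepsilon,\,b\le T\}}\dv V
&+\int_\varepsilon^T\!\!\int_0^{\varepsilon/2}J_{22}(\varepsilon,b,c)\,dc\,db\\
&=\int_\varepsilon^T\!\!\int_0^{a/2}J_{11}(a,T,c)\,dc\,da .
\end{aligned}
\end{equation}
All three integrands are nonnegative.

We first let $T\to\infty$ with $\varepsilon$ fixed. Since
$H\preceq H_2\preceq sS_\Z(Q)^{-1}\otimes I$, we have
\[
J\preceq s\,\Gamma S_\Z^{-1}\Gamma=\frac{s}{2\pi}\Theta\,\Gamma .
\]
On $\F$ one has $Q[z]\ge(az_1^2+bz_2^2)/2$. For $a\ge\varepsilon$ this gives
\[
J_{11}\le\frac{s}{2\pi}\,\theta(\varepsilon/2)^3\,\gamma(a/2).
\]
The bound does not depend on $T$, and it is integrable on
$\{a\ge\varepsilon,\ 0\le c\le a/2\}$.

Next fix $(a,c)$. The triangle inequality for the norm defined by $H$ gives
\[
\sqrt{J_{11}}\le\Gamma_{11}\sqrt{H_{11}[u]}+|\Gamma_{12}|\sqrt{H_{22}[u]} .
\]
Here $\Gamma_{11}\to\gamma(a)$. Restricting the minimum in \eqref{eq:parallel}
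to vectors in the first block shows that
$H_{11}\preceq(H_1)_{11}:(H_2)_{11}$. By Lemma~\ref{lem:limits}(i), for $L$ and
for $\Z$, we get $\limsup H_{11}[u]\le h(a)$. For the second term write
$S=S_\Z(Q)$. Then
\[
\Gamma_{12}^2\,H_{22}[u]\le s\,\Gamma_{12}^2\,(S^{-1})_{22}
=s\Bigl(\frac{\Theta}{2\pi}\Bigr)^2
\frac{S_{11}\,S_{12}^2/S_{22}}{S_{11}-S_{12}^2/S_{22}} .
\]
This tends to zero by \eqref{eq:CS}. So $\limsup J_{11}\le\gamma(a)^2h(a)$.
The reverse Fatou lemma and monotone convergence turn \eqref{eq:stokes} into
\begin{equation}\label{eq:stokes2}
\int_{\F\cap\{a\ge\varepsilon\}}\dv V
+\int_\varepsilon^\infty\!\!\int_0^{1/2}\varepsilon J_{22}(\varepsilon,b,\varepsilon r)\,dr\,db
\le\frac12\int_0^\infty a\,\gamma(a)^2h(a)\,da .
\end{equation}

We now let $\varepsilon\to0$. For a positive definite block matrix $G$, write
$G^\flat=((G^{-1})_{22})^{-1}$, so that
$G^\flat[v_2]=\min_{v_1}G[(v_1,v_2)]$. The second block of $k'\otimes u$ is
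$\Gamma_{22}u$. Hence
\[
J_{22}\ge\Gamma_{22}^2\,H^\flat[u].
\]
We have $H^\flat=H_1^\flat:H_2^\flat$, because inverses add in a parallel sum.
We also have $H_1^\flat\succeq E^T\Psi_L(Q)^\flat E$, because the minimum on the
left is taken over a smaller set. For fixed $(b,r)$,
Lemma~\ref{lem:limits}(ii) therefore gives $\liminf H^\flat[u]\ge h(b)$. Finally,
\[
\sqrt\varepsilon\,\Gamma_{22}
=\sum_{z_2}z_2^2e^{-\pi(b-\varepsilon r^2)z_2^2}\cdot
\sqrt\varepsilon\sum_{z_1}e^{-\pi\varepsilon(z_1+rz_2)^2}\longrightarrow\gamma(b),
\]
since the last factor, including $\sqrt\varepsilon$, tends to $1$ uniformly in
$z_2$ by Poisson summation. By Fatou's lemma, the second term of
\eqref{eq:stokes2} has lower limit at least $\frac12\int_0^\infty\gamma^2h\,db$.
This integral is finite because $h\le s\psi$, and the proposition follows.
\end{proof}

Together with \eqref{eq:w} and \eqref{eq:h}, Proposition~\ref{prop:flux} proves
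the inequalities of Theorem~\ref{thm:main}.

\subsection{The case of equality}

In this subsection $E=I$.

\begin{lem}\label{lem:generic}
There is a dense set of forms $Q$ with the following property. If $\kappa$ is
the cumulant of the Gaussian law on $\Z^2$ defined by $Q$, and $B$ is a binary
quadratic form with $\kappa(B^2)=0$, then $B=0$.
\end{lem}

\begin{proof}
For $\nu\in\Z^2/2\Z^2$ put $M_\nu=\E[UU^T\mid U\in\nu]$, with $U$ as in
Lemma~\ref{lem:kappa}. By that lemma, $\kappa(B^2)=0$ means that
$\tr B(M_\nu-M_0)=0$ for the three nonzero classes $\nu$. It suffices to show
that the three matrices $M_\nu-M_0$ are linearly independent on a dense set.
Their determinant in a fixed basis is a real-analytic function on the connected
cone of forms. Take $(a,b,c)=(2\lambda,2\lambda,\lambda)$ and let
$\lambda\to\infty$. Then $M_0\to0$, and the other $M_\nu$ tend to $zz^T$ for
$z=(1,0)^T$, $(0,1)^T$ and $(1,-1)^T$. These limits are independent, so the
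determinant does not vanish identically.
\end{proof}

\begin{lem}\label{lem:kernel}
If $u^T\mathcal I_s(L)u=0$, then $(X_L(t)+sI)^{-1}u$ does not depend on $t$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:flux}, the continuous nonnegative function $\dv V$
vanishes on $\F$. Write
\[
H_2^{-1}H(k\otimes u)=\sum_{j=1}^ny_j\otimes e_j,\qquad
H_2^{-1}H(k'\otimes u)=\sum_{j=1}^ny'_j\otimes e_j ,
\]
with $y_j,y_j'\in\R^2$. By Lemma~\ref{lem:div} and \eqref{eq:Dpar},
$\D_{\Psi_\Z}(y_j,y'_j)=0$ for every $j$.

Suppose that $Q\in\F$ belongs to the dense set of Lemma~\ref{lem:generic}, and
put $S=S_\Z(Q)$. By \eqref{eq:sos},
\[
\langle S^{-1}y_j,z\rangle z_2-\langle S^{-1}y'_j,z\rangle z_1=0
\qquad\text{for all }z\in\R^2 .
\]
So $S^{-1}y_j$ and $S^{-1}y'_j$ are the same multiple of $e_1$ and $e_2$,
respectively. As $S$ is proportional to $\Gamma$, we obtain $y_j=v_jk$ and
$y'_j=v_jk'$ for a scalar $v_j$. The vectors $k,k'$ span $\R^2$. There is thus
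a vector $v=v(Q)\in\R^n$ such that
\[
H_2^{-1}H(z\otimes u)=z\otimes v\qquad\text{for all }z\in\R^2 .
\]
The existence of such a $v$ is a closed condition on $Q$, so it holds on all of
$\F$. On the face $c=0$, the matrix $H_2^{-1}H$ is block diagonal, with blocks
$X_L(t)(X_L(t)+sI)^{-1}$ for $t=a$ and $t=b$. These two blocks agree on $u$
whenever $a\le b$. Since $X(X+sI)^{-1}=I-s(X+sI)^{-1}$, the lemma follows.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. If $L\cong\Z^n$, then
$X_L=I$ and $\mathcal I_s(L)=0$ by \eqref{eq:wodd}. Conversely, suppose that
$\mathcal I_s(L)=0$. By Lemma~\ref{lem:kernel}, $X_L(t)$ is a constant positive
definite matrix $X_0$. Then $P_L(t)/p(t)\to X_0^{-1}$ as $t\to\infty$. On the
other hand,
\begin{equation}\label{eq:asym}
\frac{P_L(t)}{p(t)}=\frac{1+o(1)}{2}\sum_{x\in L}xx^Te^{-\pi t(|x|^2-1)} .
\end{equation}
It follows that $L$ has no nonzero vector of length less than $1$, and that its
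vectors of length $1$ span $\R^n$. By \eqref{eq:Xdual} the same is true of
$L^*$. Hadamard's inequality gives $\covol L\le1$ and $\covol L^*\le1$. The
product of these covolumes is $1$, so equality holds. Any $n$ independent unit
vectors of $L$ therefore form an orthonormal basis of $L$. This completes the
proof of Theorem~\ref{thm:main}.

\section{Unimodular lattices}\label{sec:unimodular}

\begin{thm}\label{thm:unimodular}
Let $L$ be a unimodular lattice of any rank, and write $P=P_L(t)$ and $p=p(t)$.
Then
\begin{equation}\label{eq:avgBS}
\int_1^\infty w(t)\,(pI-P)\bigl((1-p)P+p(I-P)\bigr)^{-1}dt\succeq0 .
\end{equation}
The kernel of this matrix is the subspace spanned by the vectors of norm one in
$L$. In particular, the matrix is positive definite when $L$ has minimum at
least $2$.
\end{thm}

\begin{proof}
Write $X=X_L(t)$. Since $L=L^*$, equation \eqref{eq:Xdual} gives
$X_L(1/t)=X^{-1}$. Substitute $t\mapsto1/t$ on $(0,1)$ and use \eqref{eq:wodd}.
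This yields
\[
\mathcal I_1(L)=\int_1^\infty w(t)\,(X-I)(X+I)^{-1}dt .
\]
As $X=p(1-p)^{-1}(I-P)P^{-1}$, this is the matrix in \eqref{eq:avgBS}. It is
positive semidefinite by Theorem~\ref{thm:main}.

Write $L=\Z^r\oplus L'$, where $L'$ has no vector of norm one. The matrix
$\mathcal I_1(L)$ is block diagonal, with blocks $0$ and $\mathcal I_1(L')$.
Suppose that a unit vector $u$ lies in the kernel of $\mathcal I_1(L')$. By
Lemma~\ref{lem:kernel}, $y=(X_{L'}(t)+I)^{-1}u$ is a fixed nonzero vector. But
$L'$ has minimum at least $2$, so \eqref{eq:asym} gives $P_{L'}(t)/p(t)\to0$ as
$t\to\infty$. All eigenvalues of $X_{L'}(t)$ then tend to infinity, which forces
$y=0$. This contradiction proves the assertion on the kernel.
\end{proof}

\begin{ex}
The right-hand side of \eqref{eq:avgBS} cannot be replaced by a fixed positive
multiple of $I$, even for even unimodular lattices. Take $L=D_n^+$ with
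$8\mid n$. Its theta series is $(\vartheta_2^n+\vartheta_3^n+\vartheta_4^n)/2$,
where $\vartheta_3=\theta$ and $0<\vartheta_2,\vartheta_4<\vartheta_3$
\cite[Chap.~4]{CS}. Its automorphism group is irreducible, so $P_L(t)$ is
scalar. By \eqref{eq:logder}, this scalar tends to $p(t)$ as $n\to\infty$. The
integrand in \eqref{eq:avgBS} has norm at most $w(t)$. Hence the norm of the
integral tends to zero.
\end{ex}

\begin{rem}
Suppose that $P_L(t)=q(t)I$ is scalar, as happens whenever the automorphism
group of $L$ is irreducible. By \eqref{eq:logder}, inequality \eqref{eq:avgBS}
becomes a statement about the theta ratio alone:
\[
\int_1^\infty\frac{t\,w(t)}{p+q-2pq}\;d\log R_L(t)\ge0 .
\]
The weight is positive, and the inequality is strict unless $L\cong\Z^n$.
\end{rem}

\section{A dimension-free threshold}\label{sec:threshold}

Theorem~\ref{thm:main} applies to every rescaling of a lattice. This gives
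pointwise information as well. Put
\[
\Phi_L(t)=P_L(t)^{-1}-I=\Psi_L(t)/t,\qquad \varphi(t)=\Phi_\Z(t).
\]

\begin{thm}\label{thm:threshold}
There is an absolute constant $c_0>0$ such that, for every lattice $L$,
\[
\Phi_L(\lambda t)\succeq c_0\sqrt\lambda\;\Phi_L(t)\qquad(t>0,\ \lambda\ge1).
\]
\end{thm}

\begin{proof}
We begin with a weak form of monotonicity. By \eqref{eq:dPsi} and
Lemma~\ref{lem:kappa}, $t\Phi_L(t)$ is nondecreasing in the Loewner order. We
also use a theorem of Regev and Stephens-Davidowitz \cite{RSD17}: for a fixed
width, the covariance matrix of the discrete Gaussian on any translate of a
lattice dominates the covariance matrix on the lattice itself. Conditioning on
the class modulo $2L$ then gives $P_L(t)\succeq P_{2L}(t)=P_L(4t)$, that is,
$\Phi_L(4t)\succeq\Phi_L(t)$. The two facts together yield
\begin{equation}\label{eq:weak}
\Phi_L(t')\succeq\tfrac14\Phi_L(t)\qquad(t'\ge t).
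\end{equation}

Fix a unit vector $u$ and put $g(t)=u^T\Phi_L(t)u$. After rescaling $L$, it is
enough to show that
\[
g_+\ge c_0T\,g_-,\qquad\text{where } g_+=g(T),\quad g_-=g(1/T),\quad T=\sqrt\lambda .
\]
By \eqref{eq:weak} we may assume that $T$ exceeds any given absolute constant,
and in particular that $T\ge4$. Apply Theorem~\ref{thm:main} with $E=u$, and
subtract the result from $\int w=0$. For every $s>0$ we get
\begin{equation}\label{eq:split}
\int_1^\infty w\,\frac{s\varphi}{g+s\varphi}\,dt
\le\int_0^1|w|\,\frac{s\varphi}{g+s\varphi}\,dt .
\end{equation}
Choose $s=4g_+/\varphi(T)$.

On $[1,T]$, inequality \eqref{eq:weak} for $L$ and for $\Z$ gives $g\le4g_+$ and
$s\varphi\le16g_+$. It also gives $\varphi\ge\varphi(1)/4=1/4$, so that
$1-p\ge1/5$. Hence
\[
w\varphi=(1-1/t)\,\theta^2(1-p)^2\ge\frac1{50}\qquad(2\le t\le T).
\]
The left side of \eqref{eq:split} is therefore at least
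\[
\frac1{5\varphi(T)}\int_1^Tw\varphi\,dt\ge\frac{T}{500\,\varphi(T)} .
\]

On $[1/T,1]$ we have $g\ge g_-/4$. On $(0,1/T)$ we bound the fraction by $1$ and
use \eqref{eq:wodd}. The right side of \eqref{eq:split} is thus at most
\[
\frac{16\,g_+}{g_-\,\varphi(T)}\,C_1+\int_T^\infty w\,dt,
\qquad C_1=\int_0^1|w|\varphi\,dt<\infty .
\]
For $t\ge1$ we have $w\le\theta(1)^2p$, and $p(t)$ is comparable to
$te^{-\pi t}$. So $\int_T^\infty w\,dt\le C_2\,p(T)\le C_2/\varphi(T)$ for an
absolute constant $C_2$. Multiplying \eqref{eq:split} by $\varphi(T)$, we obtain
\[
\frac T{500}\le16C_1\,\frac{g_+}{g_-}+C_2 .
\]
For $T\ge1000\,C_2$ this gives $g_+/g_-\ge T/(16000\,C_1)$, as required.
\end{proof}

\begin{coro}
Let $p_j(t)$ be the $j$th largest eigenvalue of $P_L(t)$, where $L$ is any
lattice, and let $0<\delta<1/2$. If $p_j(t)\le1-\delta$, then
$p_j(\lambda t)\le\delta$ for every
$\lambda\ge\max(1,\,c_0^{-2}\delta^{-4})$. If $L$ is unimodular, then
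\[
P_L(t)\preceq\frac{I}{1+c_0\sqrt t}\qquad(t\ge1).
\]
\end{coro}

\begin{proof}
The eigenvalues of $\Phi_L(t)$ are $1/p_j(t)-1$, and the Loewner order preserves
ordered eigenvalues. If $p_j(t)\le1-\delta$, then $1/p_j(t)-1\ge\delta$.
Theorem~\ref{thm:threshold} gives
$1/p_j(\lambda t)-1\ge c_0\sqrt\lambda\,\delta\ge1/\delta$. For unimodular $L$,
equation \eqref{eq:dual} gives $\Phi_L(1)=I$, and the second assertion follows
from the same theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have compared the Gaussian covariance of an arbitrary lattice with that of
$\Z^n$, in the Loewner order and with an exact equality case. The comparison
yields
\begin{itemize}
\item an averaged form of the monotonicity behind the Belfiore--Sol\'e
conjecture, for all unimodular lattices and in all directions;
\item a threshold for every eigenvalue of the normalized covariance, of
dimension-free width, for all lattices.
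\end{itemize}
The conjecture \eqref{eq:BS} itself remains open. Theorem~\ref{thm:unimodular}
suggests the pointwise inequality $P_L(t)\preceq p(t)I$ for unimodular $L$ and
$t\ge1$, which would imply it. Our argument gives only an average, because the
flux of $V$ is known only on the walls of $\F$ and at its two ends. To localize
the inequality in $t$, one would need to control the flux through an interior
section of $\F$.

\begin{thebibliography}{99}
\bibitem{AD} W.~N. Anderson and R.~J. Duffin, Series and parallel addition of
matrices, \emph{J. Math. Anal. Appl.} 26 (1969), 576--594.
\bibitem{BS} J.-C. Belfiore and P. Sol\'e, Unimodular lattices for the Gaussian
wiretap channel, \emph{Proc. IEEE Information Theory Workshop}, Dublin, 2010.
\bibitem{BL} M.~F. Bollauf and H.-Y. Lin, On the maximum flatness factor over
unimodular lattices, arXiv:2403.16932.
\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices
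and Groups}, 3rd ed., Springer, 1999.
\bibitem{EH} A.-M. Ernvall-Hyt\"onen, On a conjecture by Belfiore and Sol\'e on
some lattices, \emph{IEEE Trans. Inform. Theory} 58 (2012).
\bibitem{K1} S.~D. Kominers, A sharp reverse Minkowski inequality for the
Gaussian mass of integral unimodular lattices through rank 32, arXiv:2606.01347.
\bibitem{K2} S.~D. Kominers, Majorization and Gaussian-mass maximality for
Construction-A lattices from binary self-dual codes, arXiv:2606.03482.
\bibitem{LO} F. Lin and F. Oggier, A classification of unimodular lattice
wiretap codes in small dimensions, \emph{IEEE Trans. Inform. Theory} 59 (2013).
\bibitem{OSB} F. Oggier, P. Sol\'e and J.-C. Belfiore, Lattice codes for the
wiretap Gaussian channel: construction and analysis, \emph{IEEE Trans. Inform.
Theory} 62 (2016).
\bibitem{PS} J. Pinchak and B.~A. Sethuraman, The Belfiore--Sol\'e conjecture
and a certain technique for verifying it for a given lattice, \emph{Proc.
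Information Theory and Applications Workshop}, 2014.
\bibitem{RSD17} O. Regev and N. Stephens-Davidowitz, An inequality for
Gaussians on lattices, \emph{SIAM J. Discrete Math.} 31 (2017), 749--757.
\bibitem{RSD24} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski
theorem, \emph{Ann. of Math.} 199 (2024), 1--49.
\end{thebibliography}
\end{document}
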